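\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title{A Simpler Proof for Partition Constrained\\ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit partition constrained subspace approximation. The input consists of $n$ points and $k$ subspaces of $\RR^d$, and the task is to pick one vector from each subspace so that their span is close to the points. Bhaskara, Mahabadi, Pittu, Vakilian and Woodruff showed that the sum of squared distances can be minimized within a factor $1+\eps$ in time $s^{O(k^2/\eps)}$ times a polynomial in the input size, where $s$ is the total dimension of the subspaces.

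We give a short proof of this theorem. A single ``base times height'' identity replaces Cramer's rule, a random Gaussian matrix, and the analysis of its discretization. No lower bound on minima of polynomial systems is needed, and the algorithm becomes deterministic. We also prove the companion additive guarantee, for every $p\ge1$, without strong coresets.
\end{abstract}

\section{Introduction}

A common way to summarize high-dimensional data is to fit a low-dimensional subspace to it. Often the summary must also obey side conditions. For instance, each of several groups may have to contribute a prescribed number of its directions.

Bhaskara, Mahabadi, Pittu, Vakilian and Woodruff~\cite{BMPVW} model this as \emph{partition constrained (PC) $\ell_p$-subspace approximation}. We are given a matrix $A=[a_1,\dots,a_n]\in\RR^{d\times n}$ and subspaces $S_1,\dots,S_k\subseteq\RR^d$. A matrix $V=[v_1,\dots,v_k]$ is \emph{feasible} if $v_j\in S_j$ for all $j$, and we seek a feasible $V$ minimizing
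\[
\cost_p(V):=\sum_{i=1}^n\dist(a_i,\spn V)^p .
\]
A group that contributes several directions is handled by repeating its subspace. We write $\opt$ for the infimum of the cost and $s:=\sum_j\dim S_j$.

\subsection{Our Contributions}

Our subject is the main technical theorem of~\cite{BMPVW}, their Theorem~4.7, which gives a $(1+\eps)$-approximation for $p=2$. We also treat its additive companion, their Theorem~4.6. We do not revisit the other applications or the hardness result of that paper.

\begin{itemize}
\item In Theorem~\ref{thm:mult}, we obtain the $(1+\eps)$-approximation deterministically, with the same hypothesis and running time bound as~\cite{BMPVW}. For instances with $O(k/\eps)$ points, which is the form stated there, the whole proof is Section~\ref{sec:mult}. Lemma~\ref{lem:frob} extends it to any number of points.
\item In Theorem~\ref{thm:add}, we obtain additive error $O(\eps p)\sum_i\|a_i\|^p$ for all $p\ge1$. One singular value decomposition takes the place of the strong coreset, and the exponent in the running time does not depend on $p$.
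\end{itemize}

\paragraph{Overview of Approach.}
Following~\cite{BMPVW}, we describe a solution by $s$ coordinates $x$, which specify $V$, and $O(k^2/\eps)$ coefficients $C$, which reconstruct the data from $V$. For $p=2$ the objective takes the form $\|M(C)x-b\|^2$. A polynomial system solver is too slow on this expression, because its time bound is exponential in the number of variables, and hence in $s$. So the task is to eliminate $x$.

The original proof does so by Cramer's rule, which requires $M(C)$ to have independent columns at the unknown optimum. Much of that proof is spent securing this property. We instead average the regression error over all sets of $h$ columns of $M(C)$, weighted by squared volume. Dependent sets get weight zero automatically. The average is a ratio of two low-degree polynomials in $C$. It is never below the true error, and it equals the true error when $h$ is the rank. Table~\ref{tab:compare} compares the two proofs.

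\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{3.1cm}|p{7.1cm}|p{4.6cm}|}
\hline
\textbf{Step} & \textbf{In~\cite{BMPVW}} & \textbf{Here}\\ \hline
Eliminating $x$ & Cramer's rule, a least singular value bound for a random matrix (Lemma~4.10), and anti-concentration of discretized Gaussians (Lemma~4.11) & Base times height (Lemma~\ref{lem:vol})\\ \hline
Bounding the search & Box constraints and the bound of~\cite{JPT} on minima over semialgebraic sets (Theorem~4.9) & A positive $\tau$-bit rational is at least $2^{-\tau}$\\ \hline
Finding $C$ & Polynomial system solver (Theorem~4.8) & The same solver\\ \hline
Reduction for $p\ne2$ & Strong coresets of~\cite{WY} (Theorem~3.4) & Truncated SVD (Lemma~\ref{lem:trunc})\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs. The last row concerns only the additive theorem.}
\label{tab:compare}
\end{table}

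\paragraph{Relation to Prior Work.}
The only earlier proofs of these theorems that we know are those of~\cite{BMPVW}. From that paper we take the plan of searching over coefficients, the regression formulation, and the use of a net or a polynomial solver for the search. Such solvers were applied earlier to matrix factorization, for example in~\cite{Moitra,RSW}.

The computation in Lemma~\ref{lem:vol} is familiar from volume sampling, as is its link to characteristic polynomials~\cite{DRVW,DR,GS}. It is also related to Decell's formula for the pseudoinverse~\cite{Decell}. Our contribution is to use it for the elimination step. Truncating the SVD at rank $O(k/\eps)$ when $p=2$ comes from~\cite{FSS,CEMMP}, and Section~\ref{sec:framework} is a one-sided version of that idea. The strong coresets of~\cite{WY} were recently improved in~\cite{LMW}; we need neither construction.

\section{Preliminaries}

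Vector norms are Euclidean. For a matrix $X$, we write $\|X\|_F$ and $\|X\|_2$ for its Frobenius and spectral norms, $X^+$ for its pseudoinverse, and $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ for its singular values, padded with zeros. The condition number of $V\in\RR^{d\times k}$ is $\sigma_1(V)/\sigma_k(V)$, and $\|A\|_{2,p}^p:=\sum_i\|a_i\|^p$.

Each $S_j$ is given by a matrix $B_j$ whose columns form a basis, not necessarily orthonormal. We may assume that $s\ge2$ and that $1/\eps\ge2$ is an integer. For rational input, $L$ denotes its total bit length, with $1/\eps$ written in unary. We use two standard primitives, both of which also appear in~\cite{BMPVW}.

\begin{lemma}[SVD Computation; see~\cite{GVL}]\label{lem:svd}
Given a rational $A$ and an integer $r\ge1$, one can find $Q\in\QQ^{d\times r}$ and $Z\in\QQ^{r\times n}$ with $\|A-QZ\|_2\le2\sigma_{r+1}(A)$ in deterministic time $\poly(L,r)$.
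\end{lemma}

If $\rank A\le r$, this is Gaussian elimination. Otherwise $\sigma_{r+1}(A)\ge2^{-\poly(L)}$, because after clearing denominators the nonzero $\sigma_i^2$ are at most $2^{\poly(L)}$ and their product is a positive integer. A truncated SVD computed with $\poly(L)$ bits of precision then suffices.

\begin{theorem}[Polynomial System Solving~\cite{Renegar,BPR96}]\label{thm:solver}
Consider $m$ constraints $f_i>0$, $f_i\ge0$ or $f_i=0$ in $v$ real variables, where the $f_i$ have degree at most $D\ge2$ and $\tau$-bit integer coefficients. A deterministic algorithm running in time $(mD)^{O(v)}\poly(\tau)$ returns a solution or reports that there is none.
\end{theorem}

The solution is returned exactly, with coordinates in $\QQ(\alpha)$ for a single real algebraic number $\alpha$ (see~\cite[Chapter~13]{BPR06}). Linear systems over $\QQ(\alpha)$ can be solved in time polynomial in their size, and our multiplicative algorithm returns $V$ in the same format.

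\section{Framework for Reducing the Number of Coefficients}\label{sec:framework}

Both algorithms follow the three-step pattern of~\cite{BMPVW}, with a lighter first step.
\begin{enumerate}
\item \textbf{Truncate:} Compute a matrix $Z$ with $r=\poly(k/\eps)$ rows, and consider only reconstructions of the form $VCZ$ with $C\in\RR^{k\times r}$.
\item \textbf{Find the coefficients:} Search for $C$ with a net or with Theorem~\ref{thm:solver}.
\item \textbf{Regress:} With $C$ fixed, find $V$ by convex optimization.
\end{enumerate}
The columns of $VCZ$ lie in $\spn V$, so a reconstruction never underestimates a distance to $\spn V$. The next lemma bounds the overestimate.

\begin{lemma}\label{lem:trunc}
Let $X\in\RR^{d\times n}$, $Q\in\RR^{d\times r}$, $Z\in\RR^{r\times n}$ and $V\in\RR^{d\times k}$. Let $P=VV^+$ be the projection onto $\spn V$, and let $C=V^+Q$. Then
\[
\|PX-VCZ\|_F^2\le k\,\|X-QZ\|_2^2 .
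\]
\end{lemma}
\begin{proof}
The matrix $PX-VCZ=P(X-QZ)$ has rank at most $k$ and spectral norm at most $\|X-QZ\|_2$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $r=k+4k/\eps$. Given a rational $A$, one can compute in time $\poly(L)$ a rational matrix $Z$ with at most $r$ rows such that every $V\in\RR^{d\times k}$ satisfies
\begin{equation}\label{eq:sandwich}
\cost_2(V)\le\min_C\|A-VCZ\|_F^2\le(1+\eps)\cost_2(V).
\end{equation}
\end{lemma}
\begin{proof}
If $n\le r$, take $Z=I$. Otherwise take $Q$ and $Z$ from Lemma~\ref{lem:svd}. The left inequality was noted above. For the right one, let $C=V^+Q$. Pythagoras and Lemma~\ref{lem:trunc} give
\[
\|A-VCZ\|_F^2=\|A-PA\|_F^2+\|PA-VCZ\|_F^2\le\cost_2(V)+4k\,\sigma_{r+1}(A)^2 .
\]
By the Eckart--Young theorem, $\cost_2(V)\ge\sum_{i>k}\sigma_i(A)^2\ge(4k/\eps)\,\sigma_{r+1}(A)^2$.
\end{proof}

\section{Application to Partition Constraints}

The two subsections below are independent of each other.

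\subsection{Additive Approximation for All $p$}

In this subsection only, time is counted in real arithmetic operations, with the SVD and real powers as primitives.

\begin{theorem}\label{thm:add}
Given $p\ge1$ and $\kappa\ge1$, a deterministic algorithm running in time $(k\kappa/\eps)^{O(k^2/\eps^2)}\poly(n,d)$ returns a feasible $V$ such that
\[
\cost_p(V)\le\cost_p(V^*)+3\eps p\,\|A\|_{2,p}^p
\]
for every feasible $V^*$ of condition number at most $\kappa$.
\end{theorem}

The running time is at most $(\kappa/\eps)^{\poly(k/\eps)}\poly(n,d)$, so taking $V^*$ optimal gives~\cite[Theorem~4.6]{BMPVW}.

\begin{proof}
Discard the zero columns and scale $A$ so that the weights $w_i:=\|a_i\|^p$ sum to $1$. Let $u_i=a_i/\|a_i\|$, and let $X$ have columns $\sqrt{w_i}\,u_i$. Let $Q$ consist of the top $r=\min\{d,k/\eps^2\}$ left singular vectors of $X$, and let $Z=Q^TX$. Since $\|X\|_F=1$, we have $\|X-QZ\|_2^2=\sigma_{r+1}(X)^2\le\eps^2/k$.

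Set $\varphi(y)=y^p$ for $0\le y\le1$ and $\varphi(y)=1+p(y-1)$ for $y>1$. This function is convex, increasing and $p$-Lipschitz. Define
\[
F(V,C):=\sum_i w_i\,\varphi\bigl(\|u_i-VCQ^Tu_i\|\bigr).
\]
As $\dist(u_i,\spn V)\le1$, we have $\cost_p(V)=\sum_iw_i\,\varphi(\dist(u_i,\spn V))\le F(V,C)$.

The algorithm enumerates all $C\in\RR^{k\times r}$ with $\|C\|_F\le k\kappa$ whose entries are multiples of $\eps/(kr)$. There are $(k\kappa/\eps)^{O(kr)}$ of them. For each, it minimizes $F(\cdot,C)$ to within $\eps p$ over the feasible $V$ with $\|V\|_F\le1$. This function is convex and $pk\kappa$-Lipschitz, so $O((k\kappa/\eps)^2)$ projected subgradient steps suffice~\cite[Section~3.2]{Nesterov}. The algorithm returns the $V$ with the smallest value of $F$.

For the analysis, scale $V^*$ so that $\|V^*\|_F=1$. Then $\sigma_k(V^*)\ge1/(\kappa\sqrt k)$, so $C^*:=(V^*)^+Q$ has $\|C^*\|_F\le k\kappa$. Rounding its entries toward zero gives an enumerated $C$ with $\|C-C^*\|_F\le\eps$. Let $P$ be the projection onto $\spn V^*$. Then
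\begin{align*}
F(V^*,C)-\cost_p(V^*)
&\le p\sum_iw_i\,\|Pu_i-V^*CQ^Tu_i\| &&\text{($\varphi$ is $p$-Lipschitz)}\\
&\le p\,\|PX-V^*CZ\|_F &&\text{(Cauchy--Schwarz)}\\
&\le p\,\|PX-V^*C^*Z\|_F+\eps p &&\text{($\|V^*\|_2,\|Z\|_2\le1$)}\\
&\le 2\eps p &&\text{(Lemma~\ref{lem:trunc})}.
\end{align*}
Adding the optimization error $\eps p$ proves the theorem.
\end{proof}

\subsection{Multiplicative Approximation Using Volumes}\label{sec:mult}

We now fix $p=2$ and count bit operations.

\begin{theorem}\label{thm:mult}
Consider a rational instance of bit length $L$. Suppose that some feasible $V^\circ$ with $\cost_2(V^\circ)=O(\opt)$ has rational entries of bit length $\poly(L)$. Then a deterministic algorithm running in time $s^{O(k^2/\eps)}\poly(L)$ returns a feasible $V$ with $\cost_2(V)\le(1+\eps)\opt$.
\end{theorem}

The assumption on $V^\circ$ is the one made in~\cite[Theorem~4.7]{BMPVW}. There the input has $O(k/\eps)$ points and $H$-bit entries. With $N=\max\{s,d,k/\eps\}$ we then have $L\le\poly(N)\cdot H$, which gives their bound $N^{O(k^2/\eps)}\poly(H)$.

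\paragraph{Algorithm Overview.}
Take $Z$ from Lemma~\ref{lem:frob}, or simply $Z=I$ if $n=O(k/\eps)$. Then~\eqref{eq:sandwich} holds, and $Z$ has $r=O(k/\eps)$ rows. The feasible matrices are $V(x)=[B_1x_1,\dots,B_kx_k]$ for $x=(x_1,\dots,x_k)\in\RR^s$. Stack the columns of $A$ into a vector $b$, and let $M(C)$ be the $dn\times s$ matrix whose $(i,j)$ block is $(CZ)_{ji}B_j$. Then
\[
\|A-V(x)CZ\|_F^2=\|M(C)x-b\|^2 ,
\]
and the entries of $M(C)$ are linear in the $kr$ entries of $C$. Call $t$ \emph{achievable} if this quantity is at most $t$ for some $x$ and $C$. We first show how to test achievability, and then search over $t$.

\paragraph{Eliminating $x$.}
For a matrix $Y$, let $\vol^2(Y):=\det(Y^TY)$, with value $1$ if $Y$ has no columns. It is positive if the columns are independent and zero otherwise. Write $M_J$ for the submatrix of $M$ with columns indexed by $J$.

\begin{lemma}\label{lem:vol}
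For a real matrix $M$ with $s$ columns, a vector $b$, and $0\le h\le s$, let
\[
f_h:=\sum_{|J|=h}\vol^2([M_J,b]),\qquad g_h:=\sum_{|J|=h}\vol^2(M_J).
\]
Then $\displaystyle\min_x\|Mx-b\|^2=\min_{h:\,g_h>0}f_h/g_h$.
\end{lemma}
\begin{proof}
Volume is base times height:
\[
\vol^2([M_J,b])=\vol^2(M_J)\cdot\dist(b,\spn M_J)^2 .
\]
So if $g_h>0$, then $f_h/g_h$ is a weighted average of $\dist(b,\spn M_J)^2$ over the independent sets $J$ of $h$ columns. Each of these numbers is at least $\dist(b,\spn M)^2=\min_x\|Mx-b\|^2$. For $h=\rank M$, such sets exist and each has the same span as $M$, so equality holds.
\end{proof}

\paragraph{Testing a Value of $t$.}
Apply the lemma to $M(C)$. It shows that $t$ is achievable if and only if, for some $h\in\{0,\dots,s\}$, the system
\begin{equation}\label{eq:system}
g_h(C)>0,\qquad f_h(C)\le t\,g_h(C)
\end{equation}
has a solution $C\in\RR^{k\times r}$. From their definitions, $f_h$ and $g_h$ are polynomials in $C$ of degree at most $2s$, with $\poly(L)$-bit coefficients over a common denominator.

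We can write these polynomials down without listing the sets $J$. Let $c_h(Y)$ be the coefficient of $z^h$ in $\det(I+zY^TY)$, which is the sum of the $h\times h$ principal minors of $Y^TY$. Then
\[
g_h=c_h(M),\qquad f_h=c_{h+1}([M,b])-c_{h+1}(M).
\]
We evaluate these expressions at each $C\in\{0,\dots,2s\}^{k\times r}$ and interpolate, in time $s^{O(kr)}\poly(L)$.

Thus $s+1$ calls to Theorem~\ref{thm:solver} decide whether a rational $t$ of bit length $\tau$ is achievable, in time $s^{O(kr)}\poly(L,\tau)$. If a call returns $C$, we take any solution $x$ of the normal equations $M(C)^TM(C)x=M(C)^Tb$, within the same time bound. By Lemma~\ref{lem:vol} and~\eqref{eq:sandwich}, $\cost_2(V(x))\le t$.

\paragraph{Searching for $t$.}
First test $t=0$. If it is achievable, we have found a solution of cost zero. Otherwise $\cost_2(V^\circ)>0$ by~\eqref{eq:sandwich}. This cost equals $\|A-V^\circ(V^\circ)^+A\|_F^2$, a rational number of bit length $\poly(L)$. Hence $\opt\ge2^{-\poly(L)}$.

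Now test $t_i=\|A\|_F^2/(1+\eps)^i$ for $i=0,1,2,\dots$ until a test fails, and return the last solution found. The first test succeeds, as $x=0$ shows. By~\eqref{eq:sandwich}, no $t<\opt$ is achievable, so there are $\poly(L)$ tests, each with $\tau=\poly(L)$. Again by~\eqref{eq:sandwich}, every $t>(1+\eps)\opt$ is achievable. So if the first failure is at $t_{i+1}$, the output has cost at most
\[
t_i=(1+\eps)\,t_{i+1}\le(1+\eps)^2\,\opt .
\]
Running the algorithm with $\eps/3$ in place of $\eps$ proves Theorem~\ref{thm:mult}. \qed

\paragraph{Remark about the bit length assumption.}
With one more standard tool, the same algorithm can be analyzed without $V^\circ$. Quantifier elimination~\cite[Theorem~14.16]{BPR06} turns an existential formula with $v$ bound variables, one free variable, degree $D$ and $\tau$-bit coefficients into a Boolean combination of sign conditions on univariate integer polynomials with $\tau D^{O(v)}$-bit coefficients.

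By~\eqref{eq:system}, this applies to the half-line of achievable $t$. Its endpoint $T\in[\opt,(1+\eps)\opt]$ must be a root of one of the nonzero polynomials obtained. If $\opt>0$, Cauchy's root bound gives $\log(1/T)\le s^{O(kr)}\poly(L)$, so the search still ends within the stated time. If some solution has cost zero, the test $t=0$ finds one.

In the only remaining case, $\opt=0$ is not attained, and no multiplicative approximation exists. This case does occur. Take $A=[e_1,\,e_2+e_3]$, $S_1=\spn(e_1,e_2)$ and $S_2=\spn(e_1,e_3)$. For $\delta\neq0$, the matrix $[e_1+\delta e_2,\,e_1-\delta e_3]$ has cost at most $\delta^2$. Cost zero would require $\spn V=\spn A$, which is impossible because $S_j\cap\spn A=\spn(e_1)$ for both $j$.

\end{document}
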